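\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\teps}{\tilde{\epsilon}}

\title{Scale Factor Self-Dual Cosmological Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the conformal time scale factor duality of Friedmann-Robertson-Walker cosmologies to the complete linearized Einstein equations. The extension holds for flat, open and closed universes with an arbitrary time-dependent equation of state $-1<\omega<1/3$, when the matter field has sound speed $c_s^2\propto(1+\omega)(1-3\omega)$. It is local and exchanges the curvature perturbation with the Bardeen potential. We prove that no other law $c_s(\rho,p)$ admits a local extension valid on all these backgrounds, whatever its order in derivatives, and we construct the corresponding Lagrangians. On self-dual backgrounds the duality becomes a UV/IR symmetry of every mode. For canonical scalar fields it survives only in special cases: among the flat self-dual Chaplygin models with $0<\delta\le1$, exactly for $\delta=1/2$ and $\delta=1$.
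\end{abstract}

\section{Introduction}

A symmetry between the early and the late universe would allow high energy questions to be answered with low energy data. The best known candidate is scale factor duality (SFD), first found in dilaton gravity \cite{Ven}. Camara, Lima and Sotkov \cite{CLS} showed that Einstein gravity has a version of it in conformal time, which holds for any spatial curvature and respects the weak energy condition (WEC) for $-1\le\omega\le1/3$. They also constructed self-dual models, in which the decelerated and the accelerated epochs are images of each other.

That duality relates homogeneous solutions, whereas most cosmological information is carried by fluctuations. It was later extended to gravitational waves \cite{CCC,DW}. The same works found that density perturbations do not follow in general. The scalar modes were shown to be dual for a constant equation of state, and hence asymptotically \cite{DW}. This leaves out every model with a transition between deceleration and acceleration, which are the models the duality was designed for.

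Our main result removes this restriction. The background does not fix the sound speed of the matter field, and we show that the choice
\begin{equation}
c_s^2=\tfrac34\,c_*^2\,(1+\omega)(1-3\omega),\qquad c_*=\text{const},
\label{main}
\end{equation}
makes SFD an exact duality of all linear perturbations. This holds at every wavelength, for $k=0,\pm1$, and for every history $\omega(\eta)$ in the interior of the WEC range. We also prove the converse: requiring a local extension of SFD on all such backgrounds forces (\ref{main}). The duality thus determines the kinetic term of the matter field.

\section{Scale-Factor Duality of the linearized equations}\label{S2}

Set $8\pi G=1$ and $ds^2=a^2(\eta)[-d\eta^2+\gamma_{ij}dx^idx^j]$, where $\gamma_{ij}$ has curvature $k$ and Laplacian $\Delta$. Primes denote $d/d\eta$. With $p=\omega\rho$ and a constant $c_0>0$, define
\begin{equation}
s=\frac{a}{c_0},\qquad \cH=\frac{a'}{a},\qquad E=\sqrt{\cH^2+k},\qquad \eps=\frac32(1+\omega).
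\end{equation}
The Friedmann-Robertson-Walker (FRW) equations give
\begin{equation}
a^2\rho=3E^2,\qquad \cH'=E^2(1-\eps),\qquad E'=\cH E(1-\eps).
\label{frw}
\end{equation}
They are invariant under the SFD of \cite{CLS}, which reads
\begin{equation}
\tilde s=1/s,\qquad \tilde\cH=-\cH,\qquad \tilde E=E,\qquad \teps=2-\eps .
\label{sfd}
\end{equation}
We call a smooth background \emph{admissible} if $\rho>0$ and $0<\eps<2$, so that it and its dual both obey the WEC strictly. In this notation (\ref{main}) is the manifestly invariant law
\begin{equation}
c_s^2=c_*^2\,\eps\,\teps=\tilde c_s^2 .
\label{law}
\end{equation}

The matter is a scalar field $\sigma$ with Lagrangian $P(X,\sigma)$, where $X=-\frac12(\partial\sigma)^2$. This class contains canonical fields and irrotational barotropic fluids. One has $p=P$, $\rho=2XP_X-P$ and $c_s^2=P_X/\rho_X$. Let $\Phi$ be the Bardeen potential and $v=\delta\sigma/\sigma'$ in the longitudinal gauge. The scalar Einstein equations are eqs.~(17) and (18) of Garriga and Mukhanov \cite{GM}, which in conformal time become
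\begin{equation}
(a\Phi)'=\eps E^2\,av,\qquad (av)'=\Big(1-\frac{c_s^2\lambda}{\eps E^2}\Big)a\Phi,\qquad \lambda\equiv-(\Delta+3k).
\label{gm}
\end{equation}
We work mode by mode with the physical inhomogeneous modes. These have $\lambda>0$, and for $k=1$ they have $\lambda=(l-1)(l+3)$ with $l\ge2$.

Let us introduce the variables
\begin{equation}
\zeta=Ev+\frac{\cH}{E}\,\Phi,\qquad \Pi=\frac{s^2}{E}\,\Phi .
\label{vars}
\end{equation}
In a flat expanding universe $\zeta$ is the comoving curvature perturbation. Eqs.~(\ref{frw}) imply
\[
\Big(\frac Ea\Big)'=-\eps\cH\,\frac Ea,\qquad
\Big(\frac{\cH}{aE}\Big)'=\frac{k\teps-E^2}{aE}.
\]
The first identity and (\ref{gm}) give $\Pi'=s^2\eps\,(Ev+\cH\Phi/E)$. Next we write $\zeta=(E/a)(av)+(\cH/aE)(a\Phi)$ and differentiate:
\[
\zeta'=-\eps\cH Ev+\Big(E-\frac{c_s^2\lambda}{\eps E}\Big)\Phi+\Big(\frac{k\teps}{E}-E\Big)\Phi+\eps\cH Ev .
\]
For any sound speed, the system (\ref{gm}) is therefore equivalent to
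\begin{equation}
\Pi'=s^2\eps\,\zeta,\qquad \zeta'=-\frac1{s^2}\Big(\frac{c_s^2\lambda}{\eps}-k\teps\Big)\Pi .
\label{general}
\end{equation}
When (\ref{law}) holds, the gradient term and the curvature term have the same time dependence, and we obtain
\begin{equation}
\boxed{\ \Pi'=s^2\eps\,\zeta,\qquad \zeta'=-\mu^2\,\tilde s^2\teps\,\Pi,\qquad \mu^2\equiv c_*^2\lambda-k\ }
\label{sym}
\end{equation}
with constant $\mu^2$. The equations of the dual universe are $\tilde\Pi'=\tilde s^2\teps\,\tilde\zeta$ and $\tilde\zeta'=-\mu^2s^2\eps\,\tilde\Pi$. Substitution shows that they are solved by
\begin{equation}
\tilde\zeta=-\mu^2\,\Pi,\qquad \tilde\Pi=\zeta .
\label{map}
\end{equation}
This is the extension of SFD to the scalar modes. Its main properties are the following.

\emph{Locality and invertibility}: In the original fields, (\ref{map}) reads
\begin{equation}
\tilde\Phi=s^2\big(E^2v+\cH\Phi\big),\qquad
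\tilde v=\frac{\cH\tilde\Phi+s^2\big[c_*^2(\Delta+3k)+k\big]\Phi}{E^2}.
\label{local}
\end{equation}
No inverse Laplacian and no time integral appears. The map is regular at the transition $\eps=1$, and also at a turning point $\cH=0$ of a closed universe. Its square is $-\mu^2$. We have $\mu^2>0$ for all modes if $k\le0$, and also for $k=1$ if $c_*^2>1/5$, which we assume below. The map is then a bijection between the solutions of each mode.

\emph{Invariance of the action}: The quadratic action of \cite{GM} has the symplectic form $2\lambda a^2\,dv\wedge d\Phi=2\lambda c_0^2\,d\zeta\wedge d\Pi$. For one real mode it is, up to a boundary term,
\begin{equation}
S_2=\lambda c_0^2\int d\eta\,\Big[\,2\zeta\Pi'-s^2\eps\,\zeta^2-\mu^2\tilde s^2\teps\,\Pi^2\Big].
\label{action}
\end{equation}
The normalized map $\tilde\zeta=-\mu\Pi$, $\tilde\Pi=\zeta/\mu$, together with (\ref{sfd}), exchanges the last two terms and changes the first by $-2(\zeta\Pi)'$. It is thus a canonical transformation, valid also for perturbations that do not solve the equations of motion.

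\emph{Weak energy condition and stability}: The Hamiltonian of (\ref{action}) is positive definite exactly when $\eps>0$ and $\teps>0$. The WEC range of \cite{CLS} is therefore also the range in which the perturbations have no ghost or gradient instability. Since $\eps\teps=1-(1-\eps)^2$, sound is never superluminal if $c_*\le1$.

\emph{Tensor modes}: These obey $(s^2h_{ij}')'=(\Delta-2k)s^2h_{ij}$. Then $\tilde h_{ij}=s^2h_{ij}'$ satisfies $(s^{-2}\tilde h_{ij}')'=(\Delta-2k)s^{-2}\tilde h_{ij}$, which is the dual equation. This part is known \cite{BGV,CCC,DW}. A scalar field supports no vector modes, so the duality now covers the entire linearized theory.

\vspace{0.4cm}

The construction is related to several earlier dualities of perturbations.

\emph{S-duality}: The exchange of a perturbation with its momentum is due to Brustein, Gasperini and Veneziano \cite{BGV}. In flat space it inverts the ``pump field'' that multiplies the quadratic action. The tensor pump is $a^2$, and this is how SFD was extended in \cite{CCC,DW}. The scalar pump is $a^2\eps/c_s$ when time is measured by the sound horizon \cite{KP}. For $c_s=1$ its inversion agrees with (\ref{sfd}) only at constant $\eps$, which is the obstruction met in \cite{DW}. For $k=0$, the law (\ref{law}) says that the two dual pumps have a constant product. For $k\neq0$ one needs in addition the variables (\ref{vars}) and the factorization of the curvature term in (\ref{general}).

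\emph{Dualities of spectra}: Wands \cite{Wands} related backgrounds that share one Mukhanov-Sasaki equation. The duality $\eps\to1/\eps$ of \cite{BST} and its extension to varying sound speed \cite{GKM} relate inflation to contraction. These are not defined by an inversion of the scale factor. We determine in Sect.~\ref{S5} when SFD is also a Wands duality.

\section{Self-Dual Sound Speeds}\label{S3}

One might hope to avoid (\ref{law}) by using a transformation with more derivatives. We now show that this is impossible.

On a given admissible background, a \emph{local map} is a rule $\tilde\Phi=\mathcal A\Phi+\mathcal Bv$ that sends every solution of (\ref{gm}) to the Bardeen potential of a solution in the dual universe. Here $\mathcal A$ and $\mathcal B$ are polynomials in $\lambda$ of any degree, not both zero, with smooth time-dependent coefficients. Time derivatives of $\Phi$ and $v$ can be removed using (\ref{gm}), so this covers all linear differential maps of the scalar modes that respect the spatial isometries. We call the rule \emph{universal} if its coefficients are fixed smooth functions of $\eta$, $a$ and finitely many derivatives of $a$, and it is a local map on every expanding admissible background. Eq.~(\ref{local}) is an example.

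\emph{Uniqueness}: Fix $k$, and let the sound speeds of the two universes be smooth positive functions $c_s=C(\rho,\omega)$ and $\tilde c_s=\tilde C(\tilde\rho,\tilde\omega)$, not assumed equal. A universal local map exists if and only if both are given by (\ref{law}) with the same $c_*$.

Sufficiency was shown in Sect.~\ref{S2}. To prove necessity, let a dot denote $c_s^{-1}d/d\eta$, and put
\[
u=\theta a\Phi,\qquad \tilde u=\tilde\theta\tilde a\tilde\Phi,\qquad
\theta^2=\frac{c_s}{\eps E^2},\qquad \tilde\theta^2=\frac{c_s}{\teps E^2},\qquad \Gamma=\frac{\tilde c_s^2}{c_s^2}.
\]
Eliminating $v$ from (\ref{gm}), and $\tilde v$ from its dual, gives
\begin{equation}
\ddot u=(Q-\lambda)u,\quad \ddot{\tilde u}=(\tilde Q-\Gamma\lambda)\tilde u,\qquad
Q=\frac{\ddot\theta}{\theta}+\frac{\eps E^2}{c_s^2},\quad
\tilde Q=\frac{\ddot{\tilde\theta}}{\tilde\theta}+\frac{\teps E^2}{c_s^2}.
\label{schr}
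\end{equation}
A local map takes the form $\tilde u=\alpha u+\beta\dot u$, with $\alpha=\sum\alpha_j\lambda^j$ of degree $m$ and $\beta=\sum\beta_j\lambda^j$ of degree $n$. The zero polynomial has degree $-\infty$. Inserting this in (\ref{schr}) and collecting the coefficients of $\dot u$ and $u$, we get
\begin{align}
2\dot\alpha+\ddot\beta&=\big[\tilde Q-Q+(1-\Gamma)\lambda\big]\beta,\label{i1}\\
\ddot\alpha+2\dot\beta(Q-\lambda)+\beta\dot Q&=\big[\tilde Q-Q+(1-\Gamma)\lambda\big]\alpha .\label{i2}
\end{align}
These hold for infinitely many $\lambda$, and hence as polynomial identities.

\emph{(i) The two sound speeds agree.} Suppose $\Gamma\ne1$ throughout some time interval, and take the degrees on that interval. If $\beta\neq0$, eq.~(\ref{i1}) requires $m\ge n+1$. So if $\alpha$ and $\beta$ are not both zero, then $\alpha\ne0$ and the left side of (\ref{i2}) has degree at most $m$. The right side has degree $m+1$, a contradiction. Hence $\alpha=\beta=0$ on the interval. Every $\tilde u$ then vanishes there, and by (\ref{schr}) it vanishes at all times, which is excluded. Thus $\Gamma=1$ on any background with a local map.

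For a universal map this means $C(\rho,\omega)=\tilde C(s^4\rho,-\frac23-\omega)$. At given $\rho$ and $\omega$, the value of $s$ is arbitrary for $k\le0$, and is any sufficiently large number for $k=1$. Any two values of $\rho$ can thus be paired with the same large $\tilde\rho=s^4\rho$. It follows that $c_s=\tilde c_s=c(\eps)$ depends on $\eps$ alone.

\emph{(ii) The potentials differ by a total derivative.} For a universal map we regard $\alpha_j,\beta_j$ as functions of $\eta,a,\cH,\eps,\eps',\eps'',\dots$, and take the degrees over all backgrounds. These variables can be prescribed independently at one instant, within a product of intervals. For a function $G$ of finitely many of them,
\begin{equation}
G'=G_\eta+a\cH\,G_a+E^2(1-\eps)\,G_{\cH}+\sum_{j\ge0}\eps^{(j+1)}\frac{\partial G}{\partial\eps^{(j)}}.
\label{total}
\end{equation}
Looking at the highest derivative present gives two facts.
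\begin{itemize}
\item If $G'$ contains no derivative of $\eps$ beyond $\eps'$, then $G=G(\eta,a,\cH,\eps)$, and $G'$ is affine in $\eps'$.
\item If $G'=0$, then also $G_\eps=0$. Varying $\eps$ and then $\cH$ in (\ref{total}) shows that $G$ is a constant.
\end{itemize}

Now set $\Gamma=1$. If $m>n$, the order $\lambda^m$ of (\ref{i1}) gives $\dot\alpha_m=0$, and the same order of (\ref{i2}) gives $(\tilde Q-Q)\alpha_m=-2\dot\beta_{m-1}$, with $\beta_{-1}\equiv0$. If $m\le n$, the order $\lambda^{n+1}$ of (\ref{i2}) gives $\dot\beta_n=0$, and the order $\lambda^n$ of (\ref{i1}) gives $(\tilde Q-Q)\beta_n=2\dot\alpha_n$. In both cases the leading coefficient is a nonzero constant, and
\begin{equation}
\tilde Q-Q=\dot G
\label{dG}
\end{equation}
for a function $G$ of the above kind. This is the familiar invariance of the first Korteweg-de Vries integral under Darboux transformations.

\emph{(iii) The total derivative fixes $c(\eps)$.} Put $\chi=\dot\theta/\theta$ and $\tilde\chi=\dot{\tilde\theta}/\tilde\theta$. By (\ref{frw}),
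\[
c\chi=\frac12\Big(\frac{c_\eps}{c}-\frac1\eps\Big)\eps'-\cH(1-\eps),\qquad
c\tilde\chi=\frac12\Big(\frac{c_\eps}{c}+\frac1{\teps}\Big)\eps'-\cH(1-\eps).
\]
Since $\ddot\theta/\theta=\dot\chi+\chi^2$, eq.~(\ref{dG}) becomes
\[
(G-\tilde\chi+\chi)'=c\,(\tilde\chi^2-\chi^2)+(\teps-\eps)E^2/c .
\]
The right side contains nothing beyond $\eps'$, so it must be affine in $\eps'$. Its coefficient of $\eps'^2$ therefore vanishes:
\[
\frac1{4c}\Big(\frac1\eps+\frac1{\teps}\Big)\Big(\frac{2c_\eps}{c}-\frac1\eps+\frac1{\teps}\Big)=0 .
\]
Hence $d\ln c^2/d\eps=d\ln(\eps\teps)/d\eps$, which is (\ref{law}). This completes the proof.

\vspace{0.4cm}

\emph{Barotropic fluids}: Step (i) holds on each background separately, and it settles the case in which both universes contain barotropic fluids. Take $\cH>0$ and $c_s^2=p'/\rho'>0$. From $\rho'=-2\eps\cH\rho$ we find
\[
c_s^2=\frac{2\eps}3-1-\frac{\eps'}{3\cH\eps},\qquad
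\tilde c_s^2=\frac{2\teps}3-1-\frac{\eps'}{3\cH\teps},\qquad
c_s^2-\tilde c_s^2=\frac{\eps-\teps}{\teps}\Big(\frac13-c_s^2\Big).
\]
We cannot have $\eps=1$ on an interval, since that gives $c_s^2=-1/3$. A local map therefore requires $dp/d\rho=1/3$, that is, radiation plus a cosmological constant. Conversely, for that mixture $\theta\propto a$ and $\tilde\theta\propto\tilde a$. Using $a''/a=\teps E^2-k$ we get $c_s^2Q=c_s^2\tilde Q=2E^2-k$, so $\tilde u=u$ is a local map. The perturbations of this special universe were studied in \cite{Las}. For every other stable barotropic fluid, no local map of any order exists.

\section{Reconstruction of the matter Lagrangians}\label{S4}

It remains to show that every admissible background is a solution of some theory that obeys (\ref{law}). At fixed $\sigma$, the relations $\rho+p=2XP_X$ and $c_s^2=p_X/\rho_X$ turn (\ref{law}) into the system
\begin{equation}
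X\frac{\partial p}{\partial X}=\frac{\rho+p}{2},\qquad
X\frac{\partial\rho}{\partial X}=\frac{2\rho^2}{b\,(\rho-3p)},\qquad b\equiv3c_*^2 .
\label{ode}
\end{equation}
Given the background, we use the field as a clock, $\sigma=\eta$. For each $\sigma$ we solve (\ref{ode}) with the initial values $\rho(\sigma),p(\sigma)$ at $X=1/(2a^2(\sigma))$. The system is smooth for $\rho>3p$. It therefore has a unique solution, smooth in $(X,\sigma)$, in a neighbourhood of the whole background trajectory.

Define $P(X,\sigma)=p$. The first of eqs.~(\ref{ode}) gives $2XP_X-P=\rho$, so the configuration $\sigma=\eta$ has the required stress tensor and solves the Einstein equations. The field equation follows from the Bianchi identity, because $\sigma'\ne0$. The second of eqs.~(\ref{ode}) gives (\ref{law}) identically in $X$ and $\sigma$. The same procedure applied to the dual background yields the dual Lagrangian $\tilde P$.

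The system can be integrated explicitly. It implies
\[
X\frac{\partial\eps}{\partial X}=\frac{(\eps_+-\eps)(\eps-\eps_-)}{2(2-\eps)},\qquad
X\frac{\partial\ln\rho}{\partial X}=\frac1{b(2-\eps)},
\]
where $\eps_\pm=(b-1\pm d)/b$ and $d=\sqrt{1+b+b^2}$, so that $\eps_-<0<\eps_+<2$. On either side of $\eps_+$, partial fractions give the parametric form
\begin{equation}
P=V(\sigma)\Big(\frac{2\eps}3-1\Big)\left|\frac{\eps-\eps_-}{\eps_+-\eps}\right|^{1/d},\qquad
X=X_0(\sigma)\,\frac{(\eps-\eps_-)^{(b+1)/d+1}}{|\eps_+-\eps|^{(b+1)/d-1}} .
\label{lagr}
\end{equation}
The value $\eps=\eps_+$ corresponds to $P$ being a pure power of $X$. A trajectory crosses it smoothly in the clock parametrization above.

On each side, a redefinition of $\sigma$ sets $X_0=1$ and leaves $P=V(\sigma)\,g(X)$. The kinetic function $g$ is fixed by the duality, while $V>0$ is arbitrary. Every admissible solution of such a model, and not only the one used to build it, has its perturbations mapped by (\ref{map}) to those of its dual background.

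\section{UV/IR symmetric perturbations}\label{S5}

A background is self-dual if $a(\eta)\,a(\tilde\eta)=c_0^2$, where $\tilde\eta=2\eta_c-\eta$. Then $\eps(\tilde\eta)=\teps(\eta)$, and the construction of Sect.~\ref{S4} gives $\tilde P(X,\sigma)=P(X,2\eta_c-\sigma)$. The dual theory is thus the original one, and the duality becomes a symmetry. With $Y=\mu\Pi$ and $f=s^2\eps$, eqs.~(\ref{sym}) read
\begin{equation}
Y'(\eta)=\mu f(\eta)\,\zeta(\eta),\qquad \zeta'(\eta)=-\mu f(\tilde\eta)\,Y(\eta).
\label{sd}
\end{equation}
They are invariant under the involution
\begin{equation}
\big(\zeta(\eta),Y(\eta)\big)\ \longmapsto\ \big(Y(\tilde\eta),\zeta(\tilde\eta)\big).
\label{inv}
\end{equation}

Let $T$ be the matrix that evolves $(\zeta,Y)$ from $\eta$ to $\tilde\eta$, and let $J$ exchange the two components. The system is traceless, so $\det T=1$. Evolving the image of a solution under (\ref{inv}) gives $J=TJT$. Hence $TJ$ has square $1$ and determinant $-1$, so its trace vanishes:
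\begin{equation}
T_{12}=-T_{21}.
\label{recip}
\end{equation}
For every mode, the conversion of early $\zeta$ into late $Y$ thus determines the conversion of early $Y$ into late $\zeta$.

\emph{Chaplygin backgrounds}: The main examples of \cite{CLS} have $\rho=\rho_{dS}(1+s^{-4\delta})^{1/\delta}$. For them
\begin{equation}
\eps=\frac{2}{1+s^{4\delta}},\qquad c_s=\frac{c_*}{\cosh(2\delta\ln s)} .
\label{chap}
\end{equation}
They are admissible for all $\delta\neq0$, so the symmetry applies to the post-inflationary and the hilltop backgrounds alike.

For $k=0$ and $\delta>0$ the universe begins at $\eta=0$, with $s\sim\eta$, and reaches future infinity at $\eta=2\eta_c$. Near the big bang $f(\eta)\sim\eta^2$ and $f(\tilde\eta)\sim\eta^{4\delta-2}$. For $\delta>1/4$ the coefficients of (\ref{sd}) are therefore integrable at both ends. Then $\zeta$ and $Y$ have finite limits there, and (\ref{recip}) holds for the evolution from the big bang to future infinity. The regular mode, which has $Y(0)=0$ and bounded $\Phi$, is mapped to the mode whose curvature perturbation vanishes at future infinity.

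\vspace{0.4cm}

In \cite{CLS} these backgrounds were realized by a canonical field, with $k=0$ and $c_s=1$. By Sect.~\ref{S3} there is no universal map for such fields, but special backgrounds can still have a local one. For the rest of this section we take $k=0$, $c_s=\tilde c_s=1$ and $\cH>0$.

\emph{Canonical fields with a Weyl transformation law}: Eqs.~(\ref{general}) give the Mukhanov-Sasaki equation $(z\zeta)''+(\lambda-z''/z)\,z\zeta=0$, with $z=s\sqrt\eps$. In the spatially flat gauge $z\zeta\propto a\,\delta\sigma$. The Weyl rescaling $\delta\tilde\sigma=(a/\tilde a)\,\delta\sigma$ therefore maps solutions to solutions exactly when $z''/z=\tilde z''/\tilde z$.

Put $r=1/\cH$ and $\eps=1+\cos\psi$ with $0<\psi<\pi$, so that $r'=\cos\psi$ by (\ref{frw}). The backgrounds with this property are precisely the solutions of
\begin{equation}
r'=\cos\psi,\qquad \psi'=A_1+2A_2r,\qquad \sin\psi=A_1r+A_2r^2,
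\label{elastica}
\end{equation}
with constants $A_1,A_2$. The first two equations are those of Euler's elastica, and they preserve the third.

To prove this, note that $z\tilde z=\sin\psi$ and $\tilde z/z=s^{-2}\tan(\psi/2)$. Hence
\[
z\tilde z'-z'\tilde z=\psi'-2\sin\psi/r .
\]
The two potentials agree if and only if this Wronskian is a constant, $-A_1$. In that case $(\sin\psi/r^2)'=-A_1r'/r^2$. Integration gives the last of eqs.~(\ref{elastica}), and the Wronskian then gives the second. Conversely, (\ref{elastica}) makes the Wronskian equal to $-A_1$.

The system (\ref{elastica}) is invariant under $(\eta,\psi)\to(2\eta_c-\eta,\pi-\psi)$. If a solution has a transition $\psi(\eta_c)=\pi/2$, uniqueness of solutions makes $r$ even about $\eta_c$. The background is then self-dual, with $c_0=a(\eta_c)$. So the Weyl law for $\delta\sigma$ implies self-duality, which we did not assume. The potential follows from $\sigma'^2=2\eps\cH^2$ and $V=(3-\eps)\cH^2/a^2$. Each of these backgrounds has a local map in the sense of Sect.~\ref{S3}, namely
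\[
\tilde\zeta=\lambda\,z\zeta/\tilde z,\qquad \tilde\Pi=-\tilde z^2\,(z\zeta/\tilde z)' .
\]

\emph{Canonical Chaplygin models}: For $0<\delta\le1$, a local map exists if and only if $\delta=1/2$ or $\delta=1$.

On these backgrounds $\cH\propto[\cosh(2\delta\ln s)]^{1/(2\delta)}$ and $\sin\psi=1/\cosh(2\delta\ln s)$, so $\sin\psi\propto r^{2\delta}$. For $\delta=1/2$ and $\delta=1$ this is the last of eqs.~(\ref{elastica}), and its derivative gives the second. This proves existence.

For the converse, consider (\ref{schr}) as $\eta\to0$. Up to nonvanishing convergent power series in $\eta^{4\delta}$, we have $\theta=\eta$ and $\tilde\theta=\eta^{1-2\delta}$. Also $\eta^2\eps E^2\to2$ and $\eta^2\teps E^2\to0$. Therefore
\begin{equation}
\eta^2Q\to\nu^2-\tfrac14,\qquad \eta^2\tilde Q\to\tilde\nu^2-\tfrac14,\qquad
\nu=\tfrac32,\quad \tilde\nu=2\delta-\tfrac12 .
\label{nu}
\end{equation}
Let $L=-\partial^2+Q$ and $\tilde L=-\partial^2+\tilde Q$, with $\partial=d/d\eta$. A local map defines the differential operator $D=\sum_j(\alpha_j+\beta_j\partial)L^j$. Its leading coefficient is a nonzero constant, by the computation in step (ii). Moreover $\tilde LD=DL$, because the difference annihilates the eigenfunctions of $L$ for infinitely many eigenvalues.

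We factor $D$ into Darboux steps in the classical way \cite{Crum,DG}. We use the Poincar\'e-Perron theorem \cite{Perron}: if the coefficients of $y_{xx}+p_1y_x+p_0y=0$ have limits as $x\to\infty$, and the limiting characteristic roots have distinct real parts, then $y_x/y$ tends to one of these roots for every nonzero solution.

If $D$ has positive order, its kernel is finite dimensional and invariant under $L$. It therefore contains an eigenfunction $L\varphi=\lambda_0\varphi$, possibly complex. The theorem, with $x=-\ln\eta$, shows that $\xi=\varphi'/\varphi$ is defined near $\eta=0$ and that $\eta\xi\to\frac12\pm\nu$. There we can write $D=D_1(\partial-\xi)$, and
\[
(\partial-\xi)L=L_1(\partial-\xi),\qquad L_1=-\partial^2+Q_1,\qquad Q_1=2\xi^2-Q+2\lambda_0 .
\]
It follows that $\tilde LD_1=D_1L_1$ and $\eta^2Q_1\to(\nu\pm1)^2-\frac14$. The index remains half an odd integer, so the two roots remain distinct and the step can be repeated. When the order reaches zero, the potential equals $\tilde Q$. Hence $\tilde\nu\in\frac12+\mathbb Z$, and (\ref{nu}) gives $2\delta\in\mathbb Z$. This proves the claim.

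The mass of the field at the de Sitter vacuum of radius $L_{dS}$ is given by $m^2L_{dS}^2=4\delta(\frac32-\delta)$ \cite{CLS}. Both surviving models have $m^2L_{dS}^2=2$, the conformal value.

\section{Concluding remarks}

The failure of scale factor duality for density perturbations comes from the matter models used to realize it. With the sound speed (\ref{main}), every admissible pair of dual universes has equivalent linear dynamics, and this is the only law $c_s(\rho,p)$ for which a universal local map exists. The WEC range of the background duality reappears as the stability range of the perturbations. For canonical fields, the question raised in \cite{CLS} of a standard Weyl law for the matter field has a precise answer for flat-gauge fluctuations: it holds exactly on the backgrounds (\ref{elastica}).

The results have three limitations. They are linear in the perturbations, and the dual Lagrangian depends on the chosen background, as the dual potential does in \cite{CLS}. They concern a single matter field, so the $\Lambda$CDM expansion history is covered, but the perturbations of its separate components are not. Finally, $c_s\to0$ as $\omega\to-1$ or $\omega\to1/3$, where nonlinear terms may become important. Whether the duality constrains the cubic action remains open.

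\end{document}
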